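\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Blanchard's problem for pluriclosed metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the total space of a holomorphic submersion with compact K\"ahler base and fibres carries a pluriclosed metric. This happens precisely when the fibres have a flat K\"ahler class whose Leray differential is isotropic. We also consider compact pluriclosed manifolds which fibre over a K\"ahler manifold with K\"ahler general fibre and arbitrary singular fibres. We prove that such a manifold is K\"ahler if and only if every monodromy invariant class of degree one on the general fibre extends to it. This is also equivalent to $h^{0,1}_{\rm A}=h^{0,1}_{\rm BC}$, which extends the criterion of Ren and Tang for threefolds to fibred manifolds of any dimension. Both results rest on a rigidity theorem for the classes that $\ddb$-closed forms induce on the fibres.
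\end{abstract}

\maketitle

\section{Introduction}
A Hermitian metric on a complex manifold $M$, identified with its fundamental form $\omega$, is {\em pluriclosed} when
$$
\ddb\omega=0\,.
$$
The condition appears in the index theorem of Bismut \cite{Bis89} and is preserved by the flow of Streets and Tian \cite{ST10}. It can be achieved on every compact complex surface \cite{Gau77}. In higher dimension it is restrictive, and many of the known non-K\"ahler examples are bundles over K\"ahler manifolds with K\"ahler fibres, see \cite{FPS04,GGP08,Swa10}.

In \cite{Bla56}, Blanchard studied when the total space of such a bundle is itself K\"ahler. Let $\pi\colon M\to B$ be a holomorphic submersion of compact complex manifolds with K\"ahler base and connected K\"ahler fibres $F_b$, and set $\V^q:=R^q\pi_*\R$. We call $\kappa\in H^0(B,\V^2)$ a {\em flat K\"ahler class} if $\kappa(b)$ is a K\"ahler class of $F_b$ for every $b$. Completing Blanchard's work, Li \cite{Li23} proved that $M$ is K\"ahler if and only if some flat K\"ahler class is killed by the Leray differential
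$$
d_2\colon H^0(B,\V^2)\to H^2(B,\V^1)\,.
$$
The corresponding problem for pluriclosed metrics is to decide which of the remaining submersions carry one. To our knowledge, an answer was available only for special classes, such as:
\begin{itemize}
\item principal torus bundles, where one finds a quadratic condition on the curvature \cite{GGP08,Swa10};

\vspace{0.1cm}
\item twistor families of K3 surfaces and of two-dimensional tori, which are never pluriclosed \cite{Ver14};

\vspace{0.1cm}
\item suspensions of hyperbolic automorphisms of hyperk\"ahler manifolds, which are not pluriclosed either \cite{FGV22}.
\end{itemize}
Our first result solves the problem with no assumption on the monodromy or on the variation of the fibres.

\begin{thm}\label{existence}
Let $\pi\colon M\to B$ be a holomorphic submersion of compact complex manifolds, with K\"ahler base and connected K\"ahler fibres of dimension $r\geq1$. Then $M$ admits a pluriclosed metric if and only if there is a flat K\"ahler class $\kappa$ such that $e:=(d_2\kappa)^{2,1}$ satisfies
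\begin{equation}\label{isotropy}
\kappa^{r-1}\cdot e\cdot\bar e=0\quad\mbox{ in }H^4(B,\V^{2r}\otimes\C)\simeq H^4(B,\C)\,.
\end{equation}
The flat K\"ahler classes satisfying \eqref{isotropy} are exactly the classes induced on the fibres by the pluriclosed metrics of $M$.
\end{thm}

Here the dot is the cup product. A flat K\"ahler class polarizes each $\V^q$, so that $H^p(B,\V^q)$ has a Hodge structure of weight $p+q$ by a theorem of Deligne, see \cite[\S2]{Zuc79}. The component $e$ refers to this Hodge structure. In these terms, the K\"ahler condition is that $e$ vanishes, and the pluriclosed condition is that $e$ is isotropic. Remark \ref{example} gives non-K\"ahler examples whose fibres vary in moduli.

Next we ask how to recognize the K\"ahler manifolds among the pluriclosed ones. For surfaces the answer is the parity of $b_1$, see \cite{Miy74,HL83} for elliptic surfaces and \cite{Buc99,Lam99} for proofs covering all cases. Ren and Tang \cite{RT26} recently showed that a compact pluriclosed threefold is K\"ahler exactly when its Aeppli and Bott--Chern numbers $h^{0,1}_{\rm A}$ and $h^{0,1}_{\rm BC}$ agree. Their argument uses an intersection form which is specific to dimension three. In every dimension, Chen and Zheng \cite{CZ26} gave an analytic criterion, namely a uniform bound on the masses of all metrics in an Aeppli class. For fibred manifolds we obtain a topological criterion, and we recover that of Ren and Tang in all dimensions.

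By a {\em fibration with K\"ahler general fibre} we mean:
\begin{itemize}
\item a surjective holomorphic map $\pi\colon M\to B$ with connected fibres between compact connected complex manifolds, with $0<\dim B<\dim M$; such that
\item over the complement $B^0$ of a proper analytic subset of $B$, the map $\pi$ is a submersion with K\"ahler fibres.
\end{itemize}
Nothing is required of the other fibres, not even that they have the expected dimension. We write $F$ for a fibre over $B^0$, and $H^1(F,\R)^{\rm inv}$ for the subspace fixed by the monodromy action of $\pi_1(B^0)$.

\begin{thm}\label{kahler}
Let $\pi\colon M\to B$ be a fibration with K\"ahler general fibre. Assume that $B$ is K\"ahler and that $M$ admits a pluriclosed metric. Then the following are equivalent:
\begin{enumerate}
\item[$1.$] $M$ is K\"ahler;

\vspace{0.1cm}
\item[$2.$] the restriction $H^1(M,\R)\to H^1(F,\R)^{\rm inv}$ is surjective;

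\vspace{0.1cm}
\item[$3.$] $h^{0,1}_{\rm A}(M)=h^{0,1}_{\rm BC}(M)$.
\end{enumerate}
\end{thm}

Condition 2 is the conclusion of Deligne's global invariant cycle theorem \cite{Del71} in degree one. Thus, for pluriclosed manifolds, that theorem has a converse. The twistor family of a K3 surface shows that the pluriclosed assumption cannot be dropped. The two theorems take a simple form in the following cases.

\begin{cor}\label{cases}
Let $\pi\colon M\to B$ be a fibration with K\"ahler general fibre over a K\"ahler manifold. If $H^1(F,\R)^{\rm inv}=0$, for instance if $b_1(F)=0$, then $M$ admits a pluriclosed metric if and only if it is K\"ahler. If $\pi$ is a submersion and $B$ is a Riemann surface, then $M$ admits a pluriclosed metric if and only if there is a flat K\"ahler class.
\end{cor}

We do not know whether conditions 1 and 3 of Theorem \ref{kahler} are equivalent for all compact pluriclosed manifolds of dimension at least four.

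\medskip
Theorem \ref{existence} and Theorem \ref{kahler} both rely on a rigidity statement which holds over an arbitrary compact base. Let $\phi$ be a $\ddb$-closed $(p,q)$-form on $M$. For $b\in B^0$, the $\ddb$-lemma identifies the Aeppli cohomology of $F_b$ with its usual cohomology. Hence
$$
s_\phi(b):=[\phi|_{F_b}]_{\rm A}\in H^{p,q}(F_b)
$$
defines a section of the flat bundle associated with $\V^{p+q}$ over $B^0$. Since $\phi$ need not be closed, there is no local reason for $s_\phi$ to be flat.

\begin{thm}\label{flat}
Let $\pi\colon M\to B$ be a fibration with K\"ahler general fibre and let $\omega$ be a pluriclosed metric on $M$. Then $s_\omega$ is a flat K\"ahler class over $B^0$. Moreover, $s_\alpha$ is flat for every $(1,0)$-form $\alpha$ on $M$ with $\ddb\alpha=0$.
\end{thm}

The proof, given in Section \ref{secflat}, consists of two estimates of Schwarz type. Setting $\kappa=s_\omega$, we consider on $B^0$ the functions
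$$
V=\int_{F_b}\kappa^r\,,\qquad N=i\int_{F_b}s_\alpha\wedge\bar s_\alpha\wedge\kappa^{r-1}\,.
$$
First, $-\log V$ is plurisubharmonic and bounded above, which forces $V$ to be constant and $\kappa$ to be flat. With this information $N$ becomes plurisubharmonic, as in the theorem of the fixed part of Griffiths \cite{Gri70}. An inequality $N\leq CV$, which is insensitive to the degeneration of the fibres, then shows that $N$ is constant too. Two successive Schwarz estimates, the first feeding the second, are used for the pluriclosed flow on fibrations in \cite{FSV26}. Here they concern cohomology classes rather than metrics.

\medskip
To obtain Theorem \ref{existence}, we use the polarization given by Theorem \ref{flat} to replace the forms on $M$ by a finite-dimensional double complex, in which the equation $\ddb\omega=0$ reduces to \eqref{isotropy}. For Theorem \ref{kahler}, the result of Chen and Zheng provides an Aeppli-exact positive current whenever $M$ is not K\"ahler. We show that this current comes from the base, up to a divisor. It then produces a $\ddb$-closed $(1,0)$-form whose class on the fibres is invariant by Theorem \ref{flat}, but whose real part does not extend to $M$.

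\section{Proof of Theorem \ref{flat}}\label{secflat}

Throughout the paper $n=\dim M$, $m=\dim B$, $r=n-m$ and $M^0=\pi^{-1}(B^0)$. For a real $1$-form $x$ we set $Jx=-x\circ J$, and we write $d^cu=Jdu$. In this section we first derive a differential equation for the sections $s_\phi$, then prove an estimate on a single fibre, and finally combine the two.

We say that a double complex $(G,\partial,\db)$ satisfies the $\ddb$-lemma if
$$
\ker\partial\cap\ker\db\cap({\rm im}\,\partial+{\rm im}\,\db)={\rm im}\,\ddb\,.
$$
In this case its Bott--Chern, total and Aeppli cohomologies are naturally isomorphic, and we denote them by $H(G)$. The next lemma is a filtered version of the usual removal of squares from a double complex, see \cite{Ste21}.

\begin{lem}\label{squares}
Let $A$ be a bounded double complex of complex vector spaces with a finite filtration by double subcomplexes. Assume that $\Gr A$ satisfies the $\ddb$-lemma. Then $A$ has a quotient double complex $A'$ with the following properties, for the induced filtration:
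\begin{enumerate}
\item[$1.$] the differentials of $\Gr A'$ vanish, and the projection identifies $H(\Gr A)$ with $\Gr A'$, sending each $\ddb$-closed element of $\Gr A$ to its Aeppli class;
\item[$2.$] every $\ddb$-closed element of $A'$ is the image of a $\ddb$-closed element of $A$.
\end{enumerate}
In particular, the spectral sequences of $A$ and $A'$ for $d=\partial+\db$ agree from the first page on.
\end{lem}
\begin{proof}
Let $W$ be a complement of $\ker\ddb$ in $\Gr A$, compatible with all the gradings. The map
$$
W^{\oplus4}\to\Gr A\,,\qquad (w_1,w_2,w_3,w_4)\mapsto w_1+\partial w_2+\db w_3+\ddb w_4
$$
is injective, as one sees by applying $\ddb$, $\db$ and $\partial$ in turn. Its image $P_0$ is therefore a $d$-acyclic double subcomplex. If $\ddb x=0$, then $\partial x$ and $\db x$ belong to ${\rm im}\,\ddb=\ddb W$ by the $\ddb$-lemma. Hence $P_0$ contains ${\rm im}\,\partial+{\rm im}\,\db$.

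Now lift $W$ to $A$, preserving bidegrees and filtration levels, and put
$$
P=W+\partial W+\db W+\ddb W\,,\qquad A'=A/P\,.
$$
The map $W^{\oplus4}\to A$ is injective on the associated graded spaces. So the sum defining $P$ is direct and $\Gr P=P_0$, which gives property 1. If $x\in A$ and $\ddb x\in P$, then $\ddb x$ is an element of $P$ killed by $\partial$ and $\db$. Thus $\ddb x=\ddb w$ for some $w\in W$, and $x-w$ is the lift required in property 2.
\end{proof}

Let $\cE^p(\V^q)$ be the space of smooth complex $p$-forms on $B^0$ with values in the flat bundle associated with $\V^q$. We bigrade it by the total type, that is, the type of the form plus the Hodge type of its value. By Griffiths transversality, the Gauss--Manin differential splits as
$$
\nabla=\nabla'+\nabla''
$$
into operators of types $(1,0)$ and $(0,1)$, see \cite[\S1--2]{Zuc79} or \cite[\S2]{Li23}. This splitting does not require a polarization. Both operators are derivations for the cup product, and they make $\cE^\bullet(\V^q)$ a double complex.

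\begin{lem}\label{model}
The double complex $A$ of smooth forms on $M^0$ has a quotient $A'$, satisfying property $2$ of Lemma \ref{squares}, with a finite filtration by double subcomplexes $0=K_{-1}\subset K_0\subset K_1\subset\cdots$ such that:
\begin{enumerate}
\item[$1.$] $K_q/K_{q-1}=(\cE^\bullet(\V^q),\nabla',\nabla'')$;
\item[$2.$] the connecting map $H^p(B^0,\V^q\otimes\C)\to H^{p+2}(B^0,\V^{q-1}\otimes\C)$ of this filtration is the Leray differential $d_2$;
\item[$3.$] a $\ddb$-closed form $\phi$ of pure type and degree $k$ is mapped into $K_k$, and its image in $K_k/K_{k-1}$ is $s_\phi$.
\end{enumerate}
In particular, for every such $\phi$ the section $s_\phi$ is smooth and
\begin{equation}\label{harmonic}
\nabla'\nabla''s_\phi=0\,.
\end{equation}
\end{lem}
\begin{proof}
Let $L^pA$ be the Leray filtration, formed by the forms containing at least $p$ differentials of functions on the base. An element of $\Gr^p_LA$ is a $p$-form on $B^0$ with values in the forms on the fibres, and $\partial,\db$ act on it along the fibres. Locally over $B^0$ we can choose a smooth family of K\"ahler metrics on the fibres. Their Green operators depend smoothly on the base point, because the Hodge numbers are constant. Using a partition of unity on $B^0$, we deduce that $\Gr_LA$ satisfies the $\ddb$-lemma, with cohomology $\bigoplus_{p,q}\cE^p(\V^q)$. The differential on this first page of the Leray spectral sequence is $\nabla$, see \cite[\S2.1]{Li23}.

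Let $A'$ be given by Lemma \ref{squares}. On $A'$, the operators $\partial$ and $\db$ send $L^p$ to $L^{p+1}$. The induced maps on $\Gr_LA'$ have sum $\nabla$, so by type they are $\nabla'$ and $\nabla''$. In total degree $k$, define $K_q:=L^{k-q}A'$. This filtration is preserved by $\partial$ and $\db$ and satisfies 1. Both maps in 2 send the class of $x\in L^pA'$, where $dx\in L^{p+2}A'$, to the class of $dx$. Finally, 3 follows from property 1 of Lemma \ref{squares}, and \eqref{harmonic} follows from 1 and 3.
\end{proof}

The next lemma is what allows us to ignore the singular fibres. Its constants do not involve the geometry of $F$.

\begin{lem}\label{fibre}
Let $F$ be a compact connected K\"ahler manifold of dimension $r$, and let $\omega$ be a pluriclosed metric on $F$ with class $\kappa\in H^{1,1}(F)$. Then $\kappa$ is a K\"ahler class and
\begin{equation}\label{volume}
V:=\int_F\kappa^r\geq\int_F\omega^r\,.
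\end{equation}
Moreover, if $\alpha$ is a $\ddb$-closed $(1,0)$-form with class $s\in H^{1,0}(F)$, then
\begin{equation}\label{norm}
i\int_Fs\wedge\bar s\wedge\kappa^{r-1}\leq\frac{9V}{2r}\,\sup_F|\alpha+\bar\alpha|_\omega^2\,.
\end{equation}
\end{lem}
\begin{proof}
The first two assertions are known. By the $\ddb$-lemma, $\kappa$ is represented by a closed real form $\Omega=\beta+\omega+\bar\beta$ with $\beta$ of type $(2,0)$. The class $\kappa$ is K\"ahler by \cite[Corollary 3.2]{LZ09}, see also \cite[Lemma 2.1]{Str26}. The form $\Omega^r-\omega^r$ is a combination, with positive coefficients, of the nonnegative forms $\beta^j\wedge\bar\beta^j\wedge\omega^{r-2j}$. This gives \eqref{volume}, as in \cite[\S7]{CZ26}.

To prove \eqref{norm}, define for real $1$-forms $x,y$
$$
P(x,y)=\int_Fx\wedge y\wedge\Omega^{r-1}\,,\qquad \langle x,y\rangle=\tfrac12\big(P(x,Jy)+P(y,Jx)\big)\,.
$$
If $X$ is the vector field with $\iota_X\Omega=x$, then
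$$
r\,x\wedge y\wedge\Omega^{r-1}=-y(X)\,\Omega^r\,,\qquad -(Jx)(X)=\Omega(X,JX)=|X|^2_\omega\,.
$$
Hence $\|x\|^2:=\langle x,x\rangle=\frac1r\int_F|X|_\omega^2\,\Omega^r$, and $\langle\cdot,\cdot\rangle$ is a $J$-invariant inner product. Put $a=\alpha+\bar\alpha$ and $C=(V/r)^{1/2}\sup_F|a|_\omega$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|P(x,a)|\leq C\|x\|\quad\mbox{ for every }x\,.
\end{equation}
Regard $s$ as a holomorphic $1$-form. Since $\alpha-s$ is $\partial$-exact, there are real functions $u,v$ with
\begin{equation}\label{decomposition}
a=h+dv+d^cu\,,\qquad h:=s+\bar s\,.
\end{equation}
The forms $h$ and $Jh$ are closed, and $P(x,y)=0$ whenever $x$ is exact and $y$ is closed. Therefore $\|du\|^2=P(du,a)$, and \eqref{CS} yields $\|du\|\leq C$. For the same reason $P(h,Jd^cu)=0$, so that
$$
\|h\|^2=P(a,Jh)-P(d^cu,Jh)=P(a,Jh)-2\langle d^cu,h\rangle\leq3C\|h\|\,.
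$$
As $h\wedge Jh=2i\,s\wedge\bar s$, this is \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{flat}$]
Set $\kappa=s_\omega$ and $V(b)=\int_{F_b}\kappa^r$. Each $\kappa(b)$ is K\"ahler by Lemma \ref{fibre}. Since $M$ is compact, Lelong's lower bound for the volume of an analytic set in a ball gives $c>0$ such that
\begin{equation}\label{lelong}
V(b)\geq\int_{F_b}\omega^r\geq c\quad\mbox{ for all }b\in B^0\,.
\end{equation}
We compute along an arbitrary holomorphic disc in $B^0$ with coordinate $z$. By type, and because $\kappa$ is real,
$$
\nabla'\kappa=dz\otimes x+d\bar z\otimes y\,,\qquad\nabla''\kappa=d\bar z\otimes\bar x+dz\otimes\bar y\,,
$$
with $x\in H^{1,1}(F_b)$ and $y\in H^{2,0}(F_b)$. Write $x=\mu\kappa+x_0$ with $x_0$ primitive. Then $V_z=r\mu V$, and \eqref{harmonic} gives
$$
V_{z\bar z}=r(r-1)\int_{F_b}\kappa^{r-2}(x\bar x-y\bar y)=r(r-1)\left(|\mu|^2V-|x_0|^2-|y|^2\right)\,.
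$$
Here $|x_0|^2=-\int\kappa^{r-2}x_0\bar x_0$ and $|y|^2=\int\kappa^{r-2}y\bar y$ are positive definite by the Hodge--Riemann relations. (If $r=1$, then $x_0$, $y$ and $V_{z\bar z}$ vanish.) It follows that
\begin{equation}\label{first}
(-\log V)_{z\bar z}=r|\mu|^2+\frac{r(r-1)}{V}\left(|x_0|^2+|y|^2\right)\,.
\end{equation}
Thus $-\log V$ is plurisubharmonic on $B^0$, and it is bounded above by \eqref{lelong}. It extends to a plurisubharmonic function on the compact manifold $B$, so it is constant. Now \eqref{first} shows that $\nabla\kappa=0$.

We turn to $s=s_\alpha$. As $\kappa$ is flat, so is the Hermitian form
$$
Q(x,y)=i\int_{F_b}x\wedge\bar y\wedge\kappa^{r-1}
$$
on $\V^1\otimes\C$. It is positive definite on $H^{1,0}$ and negative definite on $H^{0,1}$, and these two spaces are orthogonal. Along a disc we have
$$
\nabla's=dz\otimes x_1\,,\qquad\nabla''s=d\bar z\otimes x_2+dz\otimes y\,,
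$$
where now $x_1,x_2\in H^{1,0}(F_b)$ and $y\in H^{0,1}(F_b)$. Equation \eqref{harmonic} says that $\nabla\nabla''s=0$, that is,
$$
\nabla_z\nabla_{\bar z}s=\nabla_zx_2=\nabla_{\bar z}y\,.
$$
Differentiating $Q(y,s)=0$ gives $Q(\nabla_{\bar z}y,s)=-Q(y,\nabla_zs)=-Q(y,y)$. Hence $N=Q(s,s)$ satisfies
\begin{equation}\label{second}
\begin{aligned}
N_{z\bar z}&=Q(\nabla_zs,\nabla_zs)+Q(\nabla_{\bar z}s,\nabla_{\bar z}s)+2\,{\rm Re}\,Q(\nabla_z\nabla_{\bar z}s,s)\\
&=Q(x_1,x_1)+Q(x_2,x_2)-Q(y,y)\geq0\,.
\end{aligned}
\end{equation}
The form $\alpha$ is bounded on $M$ and $V$ is constant, so $N$ is bounded on $B^0$ by \eqref{norm}. As before, $N$ is constant, and \eqref{second} gives $\nabla s=0$.
\end{proof}

\section{Proof of Theorem \ref{existence}}

In this section $\pi\colon M\to B$ is a submersion as in Theorem \ref{existence}, so $B^0=B$, and $\omega_B$ is a K\"ahler form on $B$. The main step is to decide which flat classes are induced by $\ddb$-closed forms, regardless of positivity.

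\begin{prop}\label{lift}
Assume that there is a flat K\"ahler class. Then the Leray differential on $\bigoplus_{p,q}H^p(B,\V^q\otimes\C)$ is a sum
$$
d_2=\partial_2+\db_2
$$
of operators of Hodge types $(1,0)$ and $(0,1)$. A class $\kappa\in H^0(B,\V^2)$ of type $(1,1)$ equals $s_\phi$ for some real $\ddb$-closed $(1,1)$-form $\phi$ on $M$ if and only if
\begin{equation}\label{obstruction}
\partial_2\db_2\kappa=0\quad\mbox{ in }H^{2,2}(B)\,.
\end{equation}
\end{prop}
\begin{proof}
By assumption, each $\V^q$ is a polarizable real variation of Hodge structure on a compact K\"ahler manifold. Deligne's K\"ahler identities then imply that $(\cE^\bullet(\V^q),\nabla',\nabla'')$ satisfies the $\ddb$-lemma, and the resulting bigrading of its cohomology is the Hodge structure of $H^\bullet(B,\V^q)$, see \cite[\S2]{Zuc79} and \cite[\S2.3]{Li23}.

So we can apply Lemma \ref{squares} a second time, to the filtered complex $(A',K)$ of Lemma \ref{model}. We obtain a quotient $A''$ with
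$$
K_qA''/K_{q-1}A''=H^\bullet(B,\V^q\otimes\C)\,,
$$
on which $\partial$ and $\db$ send $K_q$ to $K_{q-1}$. Let $\partial_2$ and $\db_2$ be the induced maps on the graded spaces. Their sum is $d_2$ by Lemma \ref{model}, which proves the first assertion.

An element $x\in A''$ of type $(1,1)$ lies in $K_2$ and has a leading term $\kappa_x\in H^0(B,\V^2\otimes\C)^{1,1}$. Every class of this type is a leading term. Moreover $\ddb x\in K_0$ and $K_{-1}=0$, so
\begin{equation}\label{reduced}
\ddb x=\partial_2\db_2\kappa_x\,.
\end{equation}
Suppose that $x$ is the image of a $\ddb$-closed form $\phi$. Then $\kappa_x$ is the Aeppli class of $s_\phi$ in $\cE^\bullet(\V^2)$. There are no exact elements in $\cE^0(\V^2)$, hence $\kappa_x=s_\phi$. By \eqref{reduced}, condition \eqref{obstruction} is necessary.

Conversely, if $\kappa$ satisfies \eqref{obstruction}, choose $x$ of type $(1,1)$ with $\kappa_x=\kappa$. Then $\ddb x=0$ by \eqref{reduced}. Using property 2 of Lemma \ref{squares} twice, we lift $x$ to a $\ddb$-closed $(1,1)$-form $\phi$ on $M$, and $s_\phi=\kappa$. Since $\kappa$ is real, we may replace $\phi$ by its real part.
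\end{proof}

\begin{proof}[Proof of Theorem $\ref{existence}$]
We first check that, for a flat K\"ahler class $\kappa$, conditions \eqref{isotropy} and \eqref{obstruction} are equivalent. The cup product respects Hodge types and $d_2$ is a derivation, so $\partial_2$ and $\db_2$ are derivations. We have $\partial_2\kappa=e$, $\db_2\kappa=\bar e$ and $\kappa^{r+1}=0$. Therefore
$$
0=\tfrac1{r+1}\,\partial_2\db_2(\kappa^{r+1})=\kappa^r\cdot\partial_2\db_2\kappa+r\,\kappa^{r-1}\cdot e\cdot\bar e\,.
$$
The equivalence follows, because $\kappa^r$ trivializes $\V^{2r}$.

If $\omega$ is a pluriclosed metric, then $s_\omega$ is a flat K\"ahler class by Theorem \ref{flat}, and it satisfies \eqref{obstruction} by Proposition \ref{lift}.

Conversely, let $\kappa$ be a flat K\"ahler class satisfying \eqref{obstruction}, and let $\phi$ be given by Proposition \ref{lift}. For each $b\in B$, the Aeppli class of $\phi|_{F_b}$ contains a K\"ahler form. So there is a real $1$-form $a_b$ on $M$ such that $\phi+(da_b)^{1,1}$ is positive on $F_b$, and hence on the fibres over a neighbourhood $U_b$ of $b$. Choose a finite partition of unity $\rho_j$ subordinate to sets $U_{b_j}$, and put $a=\sum_j(\pi^*\rho_j)\,a_{b_j}$. On each fibre, $\phi+(da)^{1,1}$ is a convex combination of positive forms. By compactness,
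$$
\omega=\phi+(da)^{1,1}+C\pi^*\omega_B
$$
is positive for large $C$. It is pluriclosed and $s_\omega=\kappa$.
\end{proof}

\begin{rmk}\label{torus}
Let $M$ be a holomorphic principal torus bundle over $B$, and let $\theta_1,\dots,\theta_r$ be a basis of $H^{1,0}$ of the fibre. Then $d_2\theta_j=\xi_j+\zeta_j$, with $\xi_j\in H^{1,1}(B)$ and $\zeta_j\in H^{2,0}(B)$. For $\kappa=i\sum h_{j\bar k}\,\theta_j\wedge\bar\theta_k$ we find
$$
i\,\partial_2\db_2\kappa=\sum_{j,k}h_{j\bar k}\left(\zeta_j\bar\zeta_k-\xi_j\bar\xi_k\right)\,.
$$
So $M$ is pluriclosed exactly when this class vanishes for some positive definite Hermitian matrix $(h_{j\bar k})$. For $\zeta_j=0$, this is the type of condition used in \cite{GGP08,Swa10}.
\end{rmk}

\begin{rmk}\label{example}
The obstruction \eqref{obstruction} of a family with varying fibres can be nonzero, and it can be cancelled by that of a principal bundle. Let $\mathcal A\to S$ be a polarized abelian scheme over a compact curve, with no invariant class in degree one and with a section of infinite order. For instance, take the family of abelian surfaces over a compact quaternionic Shimura curve and pull it back to a non-torsion multisection. Let $t$ be the translation by the section. The images of the zero section under the powers of $t$ have unbounded degree, by positivity of the N\'eron--Tate height. Hence $t$ fixes no K\"ahler class of $\mathcal A$.

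Let $\Sigma=\C/\Z[i]$, and let $Y$ be the quotient of $\mathcal A\times\C$ by the maps $(x,z)\mapsto(t^k(x),z+k+il)$, $k,l\in\Z$. Theorem \ref{flat}, applied to $Y\to\Sigma$, shows that $Y$ is not pluriclosed. On the other hand, $Y$ is a submersion over $B=S\times\Sigma$, and the polarization gives a flat K\"ahler class $\kappa_1$. By Theorem \ref{existence}, the real number $\int_Bi\,\partial_2\db_2\kappa_1$ is nonzero.

The surface $B$ has line bundles of positive and of negative self-intersection. By Remark \ref{torus}, there is a principal elliptic bundle $Y'\to B$ whose fibre class $\kappa_2$ has obstruction of the opposite sign. Then $\kappa_1+c\kappa_2$ satisfies \eqref{obstruction} on $M=Y\times_BY'$ for a suitable $c>0$, and $M$ is pluriclosed. It is not K\"ahler, since it submerses onto $Y$.
\end{rmk}

\section{Proof of Theorem \ref{kahler}}

In this section we prove Theorem \ref{kahler} and Corollary \ref{cases}. Let $\pi\colon M\to B$ be a fibration with K\"ahler general fibre, $\omega$ a pluriclosed metric on $M$ and $\omega_B$ a K\"ahler form on $B$. We set $Z=M\setminus M^0$, and $\deg\gamma=\int_B\gamma\wedge\omega_B^{m-1}$ for a current $\gamma$ of degree two on $B$. A current is {\em pluriharmonic} if it is $\ddb$-closed. A real $(1,1)$-current on $M$ is called {\em Aeppli-exact} if it vanishes on all closed $(n-1,n-1)$-forms. By the duality between Bott--Chern and Aeppli cohomology \cite{Sch07}, a smooth Aeppli-exact form equals $(da)^{1,1}$ for a smooth real $1$-form $a$.

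We will use the following known results.
\begin{enumerate}
\item[(a)] If $M$ is not K\"ahler, then the positive forms $\omega+(da)^{1,1}$, with $a$ a real $1$-form, have unbounded mass with respect to any fixed Hermitian metric \cite[Theorem 1]{CZ26}.
\item[(b)] If $T$ is a positive pluriharmonic $(1,1)$-current on the compact manifold $M$, then $\mathbf 1_ZT$ is the current of integration along an effective real divisor supported in $Z$ \cite{Bas94}.
\item[(c)] If a positive pluriharmonic $(1,1)$-current on $B^0$ has finite mass, then its extension by zero $S$ satisfies $dd^cS\leq0$ on $B$ \cite{AB93,DEE03}. Since $B$ is compact K\"ahler, Stokes' theorem then gives $dd^cS=0$.
\item[(d)] A positive pluriharmonic $(1,1)$-current on the compact K\"ahler manifold $B$ is a weak limit of differences $S_\nu^+-S_\nu^-$, where the $S_\nu^\pm$ are smooth positive pluriharmonic forms of bounded mass \cite[\S4]{DS04}.
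\end{enumerate}
For $m=1$, statements (c) and (d) are elementary.

We begin by finding a closed obstruction which comes from the base and the singular fibres. Over $B^0$, the argument follows the treatment of positive currents on submersions by Michelsohn \cite{Mic82} and Harvey--Lawson \cite{HL83}.

\begin{lem}\label{vertical}
Assume that $M$ is not K\"ahler. Then there are a smooth closed real $(1,1)$-form $\gamma$ on $B$ and a real divisor $D=\sum c_jD_j$ supported in $Z$ such that:
\begin{enumerate}
\item[$1.$] $\pi^*\gamma+[D]$ is Aeppli-exact;
\item[$2.$] $\deg\gamma\geq0$, and $c_j\geq0$ whenever $\pi(D_j)$ is a divisor;
\item[$3.$] $\deg\gamma>0$ or $D\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
By (a), there are metrics $\omega_\nu=\omega+(da_\nu)^{1,1}$ with masses $L_\nu\to\infty$. A subsequence of $\omega_\nu/L_\nu$ converges to a nonzero positive current $\Theta$, which is pluriharmonic and Aeppli-exact.

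We claim that $\Theta$ is a pull-back over $B^0$. Let $U\subset B^0$ be a small coordinate ball, with coordinates $z_j$ and Euclidean volume form $dV$. Let $\vartheta$ be a $(1,1)$-form on $\pi^{-1}(U)$ which is K\"ahler on the fibres. The $(n-1,n-1)$-form $\Gamma=\vartheta^{r-1}\wedge\pi^*dV$ is closed, and so is $(\pi^*\chi)\Gamma$ for every $\chi\in C_c^\infty(U)$. Thus $\Theta$ vanishes on all these forms. By positivity, the vertical coefficients of $\Theta$ vanish, and then so do the mixed ones. Hence
$$
\Theta=i\sum_{j,k}\Theta_{j\bar k}\,dz_j\wedge d\bar z_k\quad\mbox{ on }\pi^{-1}(U)\,.
$$
Since $dd^c\Theta=0$, each distribution $\Theta_{j\bar k}$ is pluriharmonic along the fibres. A compactly supported form of top degree with zero fibre integrals can be written as $dd^c(f\Gamma)$ with $f$ compactly supported, by solving the Poisson equation on the fibres. So $\Theta_{j\bar k}$ vanishes on it, which means that $\Theta_{j\bar k}$ is a pull-back. Therefore $\Theta=\pi^*S$ on $M^0$, for a positive pluriharmonic current $S$ on $B^0$.

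By \eqref{lelong},
$$
c\int_{B^0}S\wedge\omega_B^{m-1}\leq\int_M\Theta\wedge\omega^r\wedge\pi^*\omega_B^{m-1}<\infty\,.
$$
By (c), the extension of $S$ by zero, still denoted by $S$, is pluriharmonic on $B$. If $S=0$, then $\Theta$ is a nonzero effective divisor by (b), and we take $\gamma=0$. From now on we assume $S\neq0$.

Let $S_\nu^\pm$ be given by (d). Their Aeppli classes are bounded, since their masses are. Suppose that the masses of $\pi^*(S_\nu^++S_\nu^-)$ are unbounded. After dividing these forms by their masses, a subsequence converges to a nonzero positive pluriharmonic Aeppli-exact current. This current vanishes on $M^0$, where $\pi$ is a submersion. By (b) it is an effective divisor, and again we take $\gamma=0$.

Otherwise, we may assume that $\pi^*S_\nu^\pm$ converge to positive pluriharmonic currents $T^\pm$. The current $T=T^+-T^-$ coincides with $\Theta$ on $M^0$. Applying (b) to $\Theta$ and to $T^\pm$, we get
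$$
\Theta=T+[D]
$$
for a real divisor $D$ supported in $Z$. The Aeppli classes of $S_\nu^+-S_\nu^-$ converge to that of $S$, which has a smooth closed representative $\gamma$ because $B$ is K\"ahler. Then $T-\pi^*\gamma$ is Aeppli-exact and $\deg\gamma=\deg S>0$.

It remains to show that $T$ has coefficient zero along $D_j$ when $\pi(D_j)$ is a divisor, for then $c_j$ is the coefficient of $\Theta$. Near a general point of $D_j$ there are coordinates $(z_1,z',w)$ in which $D_j=\{z_1=0\}$ and $\pi(z_1,z',w)=(z_1^k,z')$. Consider the test forms
$$
\Psi_\epsilon=\chi(z_1^k/\epsilon)\,\chi_1(z')\,\chi_2(w)\,dV_{z'}\wedge dV_w\,,
$$
where $\chi,\chi_1,\chi_2$ are nonnegative cut-off functions, $\chi(0)=1$, and $\chi_1,\chi_2$ have integral one. In the coordinates $(t,z')$ of $B$, the form $\pi_*\Psi_\epsilon=k\,\chi(t/\epsilon)\chi_1(z')\,dV_{z'}$ is smooth. Hence $T(\Psi_\epsilon)=S(\pi_*\Psi_\epsilon)$. As $\epsilon\to0$, the left side tends to the coefficient of $T$ along $D_j$. The right side tends to zero, since $S$ has no mass on $B\setminus B^0$.
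\end{proof}

We also recall a standard description of $H^2(M,M^0;\R)$. Its elements are pairs $(\psi,\tau)$, where $\psi$ is a closed $2$-form on $M$ and $\tau$ is a $1$-form on $M^0$ with $d\tau=\psi$. They are taken modulo the pairs $(da,a+dv)$, with $a$ a $1$-form on $M$ and $v$ a function on $M^0$. For a real divisor $D$ supported in $Z$, the Poincar\'e--Lelong formula gives a smooth closed $(1,1)$-form $\eta$ on $M$ and an integrable function $u$, smooth on $M^0$, such that
\begin{equation}\label{PL}
dd^cu=[D]-\eta\,.
\end{equation}
By duality, $D\mapsto(\eta,-d^cu)$ identifies the real divisors supported in $Z$ with $H^2(M,M^0;\R)$. The same holds for $(B,B^0)$, and the two identifications commute with $\pi^*$.

\begin{proof}[Proof of Theorem $\ref{kahler}$]
Suppose that $M$ is K\"ahler. Condition 3 follows from the $\ddb$-lemma. Condition 2 is classical, and we recall the argument. Integrating against the $r$-th power of a K\"ahler form along the fibres shows that $\pi^*$ is injective on $H^2(B^0,\R)$. By the Leray spectral sequence, each class in $H^1(F,\R)^{\rm inv}$ is then represented by a closed form $\tau$ on $M^0$. The divisor corresponding to $(0,\tau)$ is cohomologous to zero on $M$, so we can take $\eta=0$ in \eqref{PL}. Thus $\tau+d^cu=a+dv$ with $a$ closed on $M$. The function $u$ is pluriharmonic on $M^0$, hence constant on $F$, and $[a|_F]=[\tau|_F]$.

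Now assume that condition 2 or 3 holds and, by contradiction, that $M$ is not K\"ahler. Let $\gamma$ and $D$ be given by Lemma \ref{vertical}, and let $u,\eta$ be as in \eqref{PL}. The smooth form $\pi^*\gamma+\eta$ is Aeppli-exact, so there is a smooth $(1,0)$-form $\alpha$ on $M$ such that $a=\alpha+\bar\alpha$ satisfies
\begin{equation}\label{da}
da=\pi^*\gamma+\eta+\beta+\bar\beta\,,\qquad\beta:=\partial\alpha\,.
\end{equation}
Applying $\partial$ to the $(1,1)$-part of \eqref{da} gives $\ddb\alpha=0$. In particular, $\beta$ is holomorphic.

We claim that, after subtracting a closed real form from $a$, we may assume $s_\alpha=0$. This operation does not affect \eqref{da}. The natural map $H^{1,0}_{\rm BC}(M)\to H^{1,0}_{\rm A}(M)$ is always injective, as pluriharmonic functions on $M$ are constant. Under condition 3 it is bijective, so $\alpha$ is the sum of a closed $(1,0)$-form and a $\partial$-exact one, and the claim follows. Under condition 2 we use Theorem \ref{flat}: the section $s_\alpha+\bar s_\alpha$ is flat, so it is induced by a closed real form $a_0$ on $M$. For a closed form, the function $u$ in \eqref{decomposition} is constant. Hence the $(1,0)$-part of $a_0$ induces the section $s_\alpha$, and the claim follows again.

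Consider $a'=a+d^cu$ on $M^0$. By \eqref{PL} and \eqref{da},
\begin{equation}\label{daprime}
da'=\pi^*\gamma+\beta+\bar\beta\quad\mbox{ on }M^0\,.
\end{equation}
Since $s_\alpha=0$, on each fibre we can write $a'=dv_1+d^cu_1$. The $(1,1)$-part of \eqref{daprime} gives $dd^cu_1=0$, so $a'$ is exact on the fibres. Normalizing its primitives to have mean zero with respect to $\omega^r$, we obtain a smooth function $v$ on $M^0$ such that $a'-dv$ restricts to zero on every fibre. Locally over $B^0$,
$$
a'-dv=\sum_j\left(f_j\,dz_j+\bar f_j\,d\bar z_j\right)\,.
$$
The $(1,1)$-part of \eqref{daprime} has no mixed terms. So the $f_j$ are holomorphic along the fibres, hence constant on them. We conclude that
$$
a'-dv=\pi^*\lambda
$$
for a real $1$-form $\lambda$ on $B^0$.

By \eqref{daprime}, $\beta=\pi^*\beta_0$ on $M^0$, where $\beta_0=\partial\lambda^{1,0}$ is a closed holomorphic $2$-form on $B^0$. It vanishes if $m=1$. If $m\geq2$, then \eqref{lelong} gives
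$$
c\int_{B^0}\beta_0\wedge\bar\beta_0\wedge\omega_B^{m-2}\leq\int_M\beta\wedge\bar\beta\wedge\omega^r\wedge\pi^*\omega_B^{m-2}<\infty\,,
$$
so $\beta_0$ is square integrable and extends holomorphically to $B$. Therefore $\gamma'=\gamma+\beta_0+\bar\beta_0$ is a smooth closed form on $B$, with $\deg\gamma'=\deg\gamma$ and $d\lambda=\gamma'$ on $B^0$.

Let $-\Delta$ be the real divisor on $B$ corresponding to $(\gamma',\lambda)\in H^2(B,B^0;\R)$. Then $\deg\gamma=-\deg[\Delta]$. Moreover,
$$
\pi^*(\gamma',\lambda)=(da,a-dv)-(\eta,-d^cu)\,,
$$
which means that $\pi^*\Delta=D$. Each component of $\Delta$ is the image of some $D_j$, so $\Delta$ is effective by property 2 of Lemma \ref{vertical}. It follows that
$$
0\leq\deg\gamma=-\deg[\Delta]\leq0\,.
$$
Thus $\deg\gamma=0$ and $\Delta=0$, whence $D=0$. This contradicts property 3 of Lemma \ref{vertical}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cases}$]
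If $H^1(F,\R)^{\rm inv}=0$, then condition 2 of Theorem \ref{kahler} holds trivially. If $B$ is a Riemann surface, then $H^4(B,\C)=0$, so every flat K\"ahler class satisfies \eqref{isotropy} and Theorem \ref{existence} applies.
\end{proof}

\end{document}
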